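\documentclass[11pt]{amsart}
\usepackage{amssymb}

\newtheorem{theo}{Theorem}[section]
\newtheorem*{theoa}{Theorem A}
\newtheorem*{theob}{Theorem B}
\newtheorem*{theoc}{Theorem C}
\newtheorem{prop}[theo]{Proposition}
\newtheorem{la}[theo]{Lemma}
\theoremstyle{remark}
\newtheorem*{rem}{Remark}

\newcommand{\Z}{\mathbb Z}
\newcommand{\Q}{\mathbb Q}
\newcommand{\F}{\mathbb F}
\newcommand{\OO}{\mathcal O}
\newcommand{\GG}{\mathcal G}
\newcommand{\PP}{\mathcal P}
\newcommand{\K}{\mathbf K}
\newcommand{\fQ}{\mathbf Q}
\newcommand{\dd}{\mathbf d}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\Kos}{Kos}
\DeclareMathOperator{\per}{per}
\DeclareMathOperator{\rec}{rec}
\DeclareMathOperator{\supp}{supp}
\numberwithin{equation}{section}

\begin{document}
\title[Cohomology of the universal ordinary distribution]
{Cohomology of the universal ordinary distribution\\ for all levels and all subgroups}
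\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We build a complete free resolution of the universal ordinary distribution
$U_r$, for any level $r$, from local complexes attached to the primes
dividing $r$. It computes the cohomology of every subgroup of
$G=\Gal(\Q(\mu_r)/\Q)$, with arbitrary coefficients and arbitrary Euler
factors. We deduce closed formulas for $G$ and for two classes of proper
subgroups, and we show that no formula in the same invariants covers all
subgroups. We also give explicit cocycles for Ouyang's canonical basis of
$H^{*}(G,U_r/MU_r)$ in every degree, which solves his lifting problem.
\end{abstract}
\maketitle

\section{Introduction}

For an integer $r>1$, the universal ordinary distribution $U_r$ is the
abelian group with generators $[a]$, $a\in\frac1r\Z/\Z$, and relations
\[ [a]=\sum_{\ell b=a}[b]\qquad(\ell\mid r\text{ prime},\ a\in\tfrac{\ell}{r}\Z/\Z). \]
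The group $G=\Gal(\Q(\mu_r)/\Q)=(\Z/r\Z)^\times$ acts on it by multiplying $a$.

The cohomology of the subgroup $\{\pm1\}$ was found by Sinnott~\cite{Si} and
Kubert~\cite{Ku2}, and again by Anderson~\cite{An} with a double complex.
Ouyang~\cite{O1} determined $H^*(G,U_r)$ for odd squarefree $r$. In
\cite{O2} he extended his method to universal norm distributions, still for
the full group and with cyclic inertia groups; for $U_r$ this means
$8\nmid r$. Modulo an integer $M$ which divides the orders of the inertia
groups and the values at $1$ of the Euler factors, he obtained a canonical
basis $\{c_{T,e}\}$ of the cohomology. The problem of writing down its
cocycles is left open in \cite[\S6]{O1}. In degree $0$, this basis is known
to be related to Kolyvagin's derivative classes by a triangular matrix
\cite{AO,O3}.

These computations of $G$-cohomology use Anderson's resolution by permutation
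modules and the degeneration of a spectral sequence. We use instead a
resolution by free modules which is a tensor product of local complexes. The
factorization survives when invariants under any subgroup are taken.

For a prime $\ell\mid r$, let $G_\ell\subseteq G$ be the inertia group,
$N_\ell$ the sum of its elements, $\sigma_\ell$ a generator if it is cyclic,
and $F_\ell\in\prod_{\ell'\ne\ell}G_{\ell'}$ the Frobenius element. Let
$\GG_\ell=G_\ell\times\langle t_\ell\rangle$ with $t_\ell$ of infinite order;
this is a quotient of $\Q_\ell^\times$. On $\GG=\prod_{\ell\mid r}\GG_\ell$ we
have the reciprocity map $\rec:\GG\to G$, with $\rec(g)=g^{-1}$ for
$g\in G_\ell$ and $\rec(t_\ell)=F_\ell$. Let $\mathfrak a\subseteq\Z[\GG]$ be
the product of the augmentation ideals of the groups $\GG_\ell$. Define
integers $\lambda_{n,k}$ and $\nu_{n,k}$ by
\[ \sum_n\lambda_{n,k}z^n=\frac{z(1+z)^{k-1}}{(1-z)^k},\qquad
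\sum_n\nu_{n,k}z^n=\Big(\frac{1+z}{1-z}\Big)^k. \]

\begin{theoa}[Abridged Form] Let $r>1$ be any integer, with $s$ prime divisors.

1). For every subgroup $H\subseteq G$, every $G$-module $A$ and every $n\ge0$,
\[ H^n(H,U_r\otimes A)\cong\Ext^n_{\Z[\tilde H]}(\mathfrak a,A),\qquad
\tilde H=\rec^{-1}(H). \]
If $8\nmid r$, then $H^*(H,U_r)$ is the cohomology of the tensor product over
$R=\Z[G/H]$ of the $s$ complexes of period two, starting in degree $0$,
\[ R^2\xrightarrow{\left(\begin{smallmatrix}1-\sigma_\ell&1-F_\ell^{-1}\\0&-N_\ell\end{smallmatrix}\right)}
R^2\xrightarrow{\left(\begin{smallmatrix}N_\ell&1-F_\ell^{-1}\\0&\sigma_\ell-1\end{smallmatrix}\right)}
R^2\longrightarrow\cdots. \]

2). For a nonempty set $T$ of primes dividing $r$, let $m_T$ be the greatest
common divisor of the exponents of the $G_\ell$, $\ell\in T$. Then for $n\ge1$,
\begin{equation}\label{closed}
H^n(G,U_r)\cong\bigoplus_{T\ne\emptyset}(\Z/m_T\Z)^{\lambda_{n,|T|}}\ \oplus\
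\begin{cases}(\Z/2\Z)^{2^{s-1}\binom{n+s-1}{s}}&\text{if }8\mid r,\\
0&\text{if }8\nmid r.\end{cases}
\end{equation}
\end{theoa}

The case $8\nmid r$ of \eqref{closed} is a reformulation of Ouyang's results.
The Unabridged Form in \S4 covers Tate cohomology in all degrees, any
coefficient ring and any Euler factors, with no divisibility hypothesis.

One would like a formula as explicit as \eqref{closed} for every subgroup. The
next theorem gives such formulas in two situations and shows what goes wrong
in general.

\begin{theob} Suppose $8\nmid r$. Let $\Gamma=G/H$, and let
$Z_T\subseteq\Gamma$ be generated by the decomposition groups of the primes in
$T$, where $T$ is any set of primes dividing $r$.

1). If all decomposition groups in $\Gamma$ are cyclic and $M$ divides every
$|H\cap G_\ell|$, then as $\Gamma$-modules
\[ H^n(H,U_r/MU_r)\cong\bigoplus_T(\Z/M\Z)[\Gamma/Z_T]^{\,\nu_{n,|T|}}. \]

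2). If the Sylow $p$-subgroup of $\Gamma$ is cyclic, then
$\dim H^n(H,U_r/pU_r)$ is given by the closed formula of
Proposition~\ref{cyclic}. It depends only on the indices $[\Gamma:Z_T]$ and on
the $p$-parts of the numbers $|G_\ell|$ and $|H\cap G_\ell|$.

3). For each prime $p\ge5$ there are two levels, each a product of four
primes, with the following property for $H=G^p$. The $p$-parts of $|G_\ell|$
and $|H\cap G_\ell|$ agree for the two levels, and so do the indices in
$\Gamma$ of all products of inertia and decomposition groups, but the spaces
$H^3(H,U_r/pU_r)$ have different dimensions.
\end{theob}

Part 2) determines the $p$-ranks of the integral groups $H^n(H,U_r)$. We do
not obtain their elementary divisors in closed form; for these one has the
complex of Theorem A. Our last result solves the lifting problem.

\begin{theoc} Let $r$ be odd and squarefree, and let $M$ divide $\ell-1$ for
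all primes $\ell\mid r$. In every degree, the canonical class
$c_{T,e}\in H^*(G,U_r/MU_r)$ is given by the explicit cocycle \eqref{lift}. In
degree $0$, the canonical class indexed by $T$ is
\[ (-1)^{|T|(|T|-1)/2}\,\prod_{\ell\in T}\Big(\sum_{k=0}^{\ell-2}k\sigma_\ell^k\Big)
\Big[\sum_{\ell\in T}\frac1\ell\Big]. \]
\end{theoc}

We also describe the $H^*(G,\Z/M\Z)$-module structure. It depends on the
Frobenius elements, so that the cup product formula of
\cite[Theorem 5.5(3)]{O1} needs a correction (\S4.3).

Several ingredients have antecedents. Writing the distribution as a product of
local modules goes back to Sinnott~\cite{Si}, and these modules are close
relatives of the inertial lattices of Gruenberg and Weiss~\cite{GW}. The use
of the idelic group $\GG$ is in the spirit of Dasgupta and Spie\ss~\cite{DS}.
Determinants like those of \S6 occur, in degree $0$, in Mazur and
Rubin~\cite[Appendix A]{MR}.

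Notation is fixed in \S2 and the resolution is constructed in \S3. Theorems A,
B and C are proved in \S4, \S5 and \S6.

\section{Notations}

Let $S$ be a totally ordered set with $s\ge1$ elements and let $\OO$ be a
commutative ring. We use the following data, for $i\in S$ and $T\subseteq S$.
\begin{itemize}
\item $G_i$ is a finite abelian group of order $g_i$, and $N_i$ is the sum of
its elements.
\item If $G_i$ is cyclic, $\sigma_i$ is a generator and
$D_i=\sum_{k=0}^{g_i-1}k\sigma_i^k$. Thus $(1-\sigma_i)D_i=N_i-g_i$.
\item $G_T=\prod_{i\in T}G_i$, $D_T=\prod_{i\in T}D_i$, $G=G_S$ and
$\Lambda=\OO[G]$. The augmentation $\Lambda\to\OO$ is written $a\mapsto\bar a$.
\item $\pi_i\in\Lambda$ is an arbitrary element, the Euler factor at $i$.
\end{itemize}
Let $U$ be the $\Lambda$-module with generators $x_T$, $T\subseteq S$, and relations
\begin{equation}\label{rel}
gx_T=x_T,\qquad N_ix_{T\cup\{i\}}=\pi_ix_T\qquad(i\notin T,\ g\in G_i).
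\end{equation}
The universal norm distributions of finite level in \cite{O2} are of this form.

The \emph{cyclotomic case} is the following. We have
$r=\prod_{i\in S}\ell_i^{k_i}$, $\OO=\Z$, $G_i=(\Z/\ell_i^{k_i}\Z)^\times$ and
$\pi_i=1-F_i^{-1}$, where $F_i=F_{\ell_i}$. We put
$r_T=\prod_{i\in T}\ell_i^{k_i}$. If $8\nmid r$, write
$F_i^{-1}=\prod_j\sigma_j^{n_{ij}}$ with $n_{ij}\ge0$ and $n_{ii}=0$. By telescoping,
\begin{equation}\label{aij}
\pi_i=\sum_ja_{ij}(1-\sigma_j),\qquad
a_{ij}:=\prod_{k<j}\sigma_k^{n_{ik}}\sum_{0\le m<n_{ij}}\sigma_j^m,\qquad\bar a_{ij}=n_{ij}.
\end{equation}

For elements $w_1,\dots,w_m$ of a commutative ring $R$, the Koszul complex
$\Kos(w_1,\dots,w_m)$ is the tensor product of the complexes
$R\xrightarrow{w_j}R$ in degrees $0,1$. Up to isomorphism it depends only on
the $GL_m(R)$-orbit of the row $(w_j)$; rows in one orbit are called
\emph{equivalent}. Shifts are given by $C[n]^m=C^{m+n}$. Recall that tensoring
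with a bounded below complex of free modules preserves quasi-isomorphisms of
bounded below complexes.

\section{A complete resolution of $U$}

\subsection{The local complexes}
Choose a resolution $(P_{i\bullet},\partial)$ of $\Z$ by finitely generated free
$\Z[G_i]$-modules with $P_{i0}=\Z[G_i]$. For $n\ge0$ put
$Q_i^n=\Hom_{G_i}(P_{in},\Z[G_i])$ and $Q_i^{-1-n}=P_{in}$. Joining the two
halves by $N_i:Q_i^{-1}\to Q_i^0$ gives an exact complex $(Q_i,\delta)$. If $G_i$
is cyclic we take the periodic resolution, so that $Q_i^n=\Z[G_i]$, and
$\delta^n$ is $1-\sigma_i$ for $n$ even and $N_i$ for $n$ odd.

Let $C_i=\Lambda\otimes_{\Z[G_i]}Q_i$, and define a complex $E_i$ by
\begin{equation}\label{cone}
E_i^n=C_i^n\oplus C_i^{n+1},\qquad d(a,b)=(\delta a+\pi_ib,\,-\delta b).
\end{equation}
Let $E_i^+$ be its part in degrees $\ge0$. Let $E_i^-$ be its part in degrees
$\le-1$, regarded as a chain complex with $E_i^{-1-n}$ in degree $n$.

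The cokernel $U_i$ of $E_i^{-2}\to E_i^{-1}=\Lambda^2$ has generators
$x_i^0,x_i^1$, subject to the relations that $G_i$ fixes $x_i^0$ and
$N_ix_i^1=\pi_ix_i^0$. Comparison with \eqref{rel} gives
$U=\bigotimes_\Lambda U_i$, where $x_T$ has the factor $x_i^1$ exactly for
$i\in T$. The differential $d^{-1}$ induces a map $\beta_i:U_i\to\ker d^0$ with
\[ \beta_i(x_i^0)=(N_i,0),\qquad\beta_i(x_i^1)=(\pi_i,-\delta(1)). \]

\subsection{The tensor product}
Put $E^\pm=\bigotimes_\Lambda E_i^\pm$ and $\beta=\bigotimes\beta_i$.

\begin{prop}\label{res}
The module $U$ is $\OO$-free of rank $|G|$. The sequences
\[ \cdots\to E^-_1\to E^-_0\to U\to0,\qquad
0\to U\xrightarrow{\beta}(E^+)^0\to(E^+)^1\to\cdots \]
are exact, and they remain exact after tensoring over $\OO$ with any $\OO$-module.
\end{prop}

\begin{proof}
The pairs $(a,0)$ form a subcomplex $C_i^{\ge0}$ of $E_i^+$, with quotient
$C_i^{\ge1}[1]$. Give $E^+$ the increasing product filtration, by the number of
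factors taken from second components. Since
$\Lambda=\OO\otimes\bigotimes_i\Z[G_i]$, we have
\[ \mathrm{gr}_kE^+=\bigoplus_{|T|=k}\OO\otimes\bigotimes_{i\notin T}Q_i^{\ge0}
\otimes\bigotimes_{i\in T}Q_i^{\ge1}[1], \]
where the tensor products are now over $\Z$. An exact complex of free abelian
groups is contractible. Hence, over $\Z$, the complex $Q_i^{\ge0}$ is homotopy
equivalent to $\Z N_i$, and $Q_i^{\ge1}[1]$ is homotopy equivalent to
$\Z[G_i]\delta(1)\cong\Z[G_i]/(N_i)$. So the summand indexed by $T$ is homotopy
equivalent over $\OO$ to its $H^0$, which is
\[ J_T=\OO[G_T]/(N_i:i\in T), \]
generated by the class of $\beta(x_T)$. This module is $\OO$-free of rank
$\prod_{i\in T}(g_i-1)$.

Filter $U$ by the submodules $\sum_{|T|\le k}\Lambda x_T$. By \eqref{rel} there are maps
\[ \bigoplus_{|T|=k}J_T\longrightarrow\mathrm{gr}_kU
\xrightarrow{\ \beta\ }H^0(\mathrm{gr}_kE^+). \]
The first is onto and the composite is bijective, so both are bijective. Thus
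$U$ is free of rank $\sum_T\prod_{i\in T}(g_i-1)=|G|$. Moreover both
filtrations split termwise over $\OO$, and $\beta$ is a homotopy equivalence
over $\OO$ on each graded piece. This proves the assertions about $E^+$.

The analogous filtration of $E^-$ has graded pieces built from $Q_i^{\le-1}$
and $Q_i^{\le0}$. They are homotopy equivalent over $\OO$ to the same modules
$J_T$ in degree $0$. Finally $H_0(E^-)=\bigotimes U_i=U$ by right exactness.
\end{proof}

We denote by $E$ the exact complex of free $\Lambda$-modules obtained by
splicing the two sequences, with $E_n^-$ in degree $-1-n$.

\begin{prop}
In the cyclotomic case, $x_T\mapsto[1/r_T]$ is an isomorphism $U\cong U_r$.
\end{prop}

\begin{proof}
This is known (see \cite[\S3.2]{O2}); here is the argument. Let $i\notin T$ and
$a=1/r_T$. Subtracting the relation
$[F_i^{-1}a]=\sum_{\ell_i^{k_i-1}b=F_i^{-1}a}[b]$ from
$[a]=\sum_{\ell_i^{k_i}b=a}[b]$ gives $\pi_i[a]=N_i[1/r_{T\cup\{i\}}]$. So the
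map is well defined. It is onto, because a symbol whose order has the prime
divisors $\ell_i$, $i\in T$, is a sum of symbols of order $r_T$. Both groups
are free of rank $|G|$, by Proposition~\ref{res} and by Kubert's theorem
\cite{Ku1}.
\end{proof}

\section{Study of $H^*(H,U\otimes A)$}

\subsection{A lemma}
For a commutative $\Lambda$-algebra $R$ and $w\in R$, put
\[ X_i=E_i^+\otimes_\Lambda R,\qquad Y(w)=R\oplus\bigoplus_{n\ge0}\Kos(w)[-n]. \]
Writing $|n|=\sum n_i$, we have
\begin{equation}\label{Y}
\bigotimes_{i\in S}Y(w_i)\cong\bigoplus_{T\subseteq S}\ \bigoplus_{n\in\Z_{\ge0}^T}
\Kos(w_i:i\in T)[-|n|].
\end{equation}
If $G_i$ is cyclic, let $V_i$ be the complex $R^2\to R$ in degrees $0,1$ given
by the row $(1-\sigma_i,\pi_i)$.

\begin{la}\label{local} Suppose that $G_i$ is cyclic.

1). If $\sigma_i=1$ in $R$, then $X_i\cong R\oplus\bigoplus_{j\ge0}\Kos(g_i,\pi_i)[-2j]$.

2). If $N_i=0$ in $R$, then
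$X_i\cong V_i\oplus\bigoplus_{j\ge0}\Kos(1-\sigma_i,\pi_i)[-2j-1]$.

3). In either case, if the row defining the Koszul complex is equivalent to
$(w,0)$, then $X_i\cong Y(w)$.
\end{la}

\begin{proof}
By \eqref{cone}, $X_i$ is the cone of
$\pi_i:C_i^{\ge1}\otimes R\to C_i^{\ge0}\otimes R$. In case 1), the target is
the direct sum of $R$ in degree $0$ and of the complexes $R\xrightarrow{g_i}R$
in degrees $2j+1,2j+2$. In case 2), it is the direct sum of the complexes
$R\xrightarrow{1-\sigma_i}R$ in degrees $2j,2j+1$. The cone splits accordingly,
and in case 2) the block $j=0$ gives $V_i$. For 3), use
$\Kos(w,0)\cong\Kos(w)\oplus\Kos(w)[-1]$ and, in case 2),
$V_i\cong R\oplus\Kos(w)$.
\end{proof}

\subsection{Proof of Theorem A}
Tensor products with a coefficient module $A$ are taken over $\OO$ and carry
the diagonal action.

\begin{theoa}[Unabridged Form]
1). For every subgroup $H\subseteq G$, every $\Lambda$-module $A$ and every $n\in\Z$,
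\[ \hat H^n(H,U\otimes A)\cong H^n\big((E\otimes A)^H\big),\qquad
H^n(H,U\otimes A)\cong H^n\big((E^+\otimes A)^H\big). \]
If $A$ is a commutative $\OO$-algebra with trivial action, then
$(E^+\otimes A)^H\cong\bigotimes_RX_i$ with $R=A[G/H]$.

2). Suppose that all $G_i$ are cyclic. If $G$ acts trivially on $A$, then
\[ H^n(G,U\otimes A)\cong\bigoplus_{T\subseteq S}\ \bigoplus_{j\in\Z_{\ge0}^T}
H^{n-2|j|}\big(\Kos(g_i,\bar\pi_i:i\in T)\otimes A\big). \]
If $\OO=\Z$ and $m_T=\gcd(g_i,\bar\pi_i:i\in T)$, then $\hat H^0(G,U)$ is cyclic
of order $\prod_im_{\{i\}}$, and for $n\ge1$
\[ \hat H^{n}(G,U)\cong\hat H^{-n}(G,U)\cong
\bigoplus_{T\ne\emptyset}(\Z/m_T\Z)^{\lambda_{n,|T|}}. \]

3). In the cyclotomic case,
$H^n(H,U\otimes A)\cong\Ext^n_{\Z[\tilde H]}(\mathfrak a,A)$, and
\eqref{closed} holds.
\end{theoa}

\begin{proof}
1). The terms of $E\otimes A$ are induced modules, so they are cohomologically
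trivial. The two isomorphisms follow from Proposition~\ref{res} by dimension
shifting. For trivial action, $(\Lambda\otimes A)^H\cong A[G/H]$ as
$\Lambda$-modules.

2). The first formula follows from 1) and Lemma~\ref{local}(1) with $R=\OO$.
Let $\OO=\Z$ and $m_i=m_{\{i\}}$, so that $X_i\cong Y(m_i)$. For
$T\ne\emptyset$ we have $\Kos(m_i:i\in T)\cong\Kos(m_T,0,\dots,0)$. Its
cohomology is free over $\Z/m_T\Z$, with Poincar\'e polynomial
$z(1+z)^{|T|-1}$. The shifts in \eqref{Y} multiply this by $(1-z)^{-|T|}$, which
gives $\hat H^n$ for $n\ge1$.

The chain complex $E_i^-\otimes_\Lambda\Z$ splits into blocks as in
Lemma~\ref{local}. One block is $\Z\to\Z^2$, $1\mapsto(\bar\pi_i,-g_i)$, in
degrees $1,0$. The others are copies of $\Kos(g_i,\bar\pi_i)$ in degrees
$2j+3,2j+2,2j+1$ for $j\ge0$. So this complex is the sum of $\Z$ in degree $0$
and of one copy of $\Z\xrightarrow{m_i}\Z$ in degrees $n+1,n$ for each $n\ge0$.
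As before, $H_*(G,U)$ is the sum of $\Z$ in degree $0$ and of free
$\Z/m_T\Z$-modules with series $(1+z)^{|T|-1}/(1-z)^{|T|}$. The norm map
$H_0(G,U)\to H^0(G,U)=\Z$ is induced by the tensor product of the maps
$(a,b)\mapsto(g_ia+\bar\pi_ib,0)$. Its image is therefore $(\prod m_i)\Z$, and
its kernel is the torsion subgroup. This gives $\hat H^n$ for $n\le0$.

3). Put $\tilde P_n=P_{in}\otimes\Z[t_i^{\pm1}]$, with $\tilde P_{-1}=0$. Define
a complex $\PP_i$ by $\PP_{i,n+1}=\tilde P_n\oplus\tilde P_{n+1}$ for $n\ge-1$,
with differential $(x,y)\mapsto(\partial x,(1-t_i)x-\partial y)$. It is a cone
of $1-t_i$, so it is a free resolution of $\Z$ over $\Z[\GG_i]$, and
$\PP_{i0}=\Z[\GG_i]$. Deleting $\PP_{i0}$ and lowering degrees by one gives a
free resolution $\PP_i'$ of the augmentation ideal. By the K\"unneth formula,
$\PP'=\bigotimes_\Z\PP_i'$ is a free resolution of $\mathfrak a$ over
$\Z[\GG]$, hence also over $\Z[\tilde H]$.

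Let $\gamma\in\GG$ act on $\Lambda$ by $\rec(\gamma)^{-1}$. By \eqref{cone},
$\Hom_{\GG_i}(\PP_i',\Lambda)=E_i^+$, so $\Hom_\GG(\PP',\Lambda)=E^+$. Let
$\mathcal N=\ker(\rec)$. Taking the coefficient of $1\in G$ identifies
$\Hom_\GG(\PP',\Lambda)$ with the contragredient of the complex of coinvariants
$\PP'_{\mathcal N}$, whose terms are finitely generated free $\Z[G]$-modules.
Hence, naturally in $A$,
\begin{equation}\label{ext}
(E^+\otimes A)^H\cong\Hom_H(\PP'_{\mathcal N},A)=\Hom_{\tilde H}(\PP',A).
\end{equation}
This proves the first assertion.

If $8\nmid r$, then \eqref{closed} is part 2) with $\bar\pi_i=0$. Suppose
$8\mid r$ and $\ell_i=2$, so that $G_i\cong\Z/2\Z\times\Z/m\Z$ with $m$ even. By
the K\"unneth formula, for $n\ge1$ the group $H^n(G_i,\Z)$ is
$(\Z/2\Z)^{\lfloor n/2\rfloor}$, with an extra summand $\Z/m\Z$ when $n$ is
even. Take $R=\Z$. Since $\bar\pi_i=0$, we get $H^0(X_i)=\Z$ and
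\[ H^n(X_i)=H^n(G_i,\Z)\oplus H^{n+1}(G_i,\Z)\cong\Z/m\Z\oplus(\Z/2\Z)^n\qquad(n\ge1). \]
A complex of abelian groups is determined up to quasi-isomorphism by its
cohomology. So $X_i$ is quasi-isomorphic to
$Y(m)\oplus\bigoplus_n(\Z/2\Z)^n[-n]$. The summand $Y(m)$ yields the sum over
$T$ in \eqref{closed}. For $j\ne i$, the complex $X_j$ has rank $2$ in each
degree and its differential is zero modulo $2$. So the other summands yield an
$\F_2$-vector space with series
\[ \frac{z}{(1-z)^2}\Big(\frac2{1-z}\Big)^{s-1}
=\sum_n2^{s-1}\binom{n+s-1}{s}z^n.\qedhere \]
\end{proof}

\begin{rem}
In the cyclotomic case with all $G_i$ cyclic and nontrivial, $(E^+)^n$ has rank
$2^s\binom{n+s-1}{n}$, and the differential of $(E^+)^G$ vanishes modulo $2$.
This rank therefore equals $\dim H^n(G,U_r/2U_r)$. So no right resolution of
$U_r$ by free $\Z[G]$-modules has smaller rank in any degree.
\end{rem}

\subsection{Cup products}
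We stay in the cyclotomic case.

\begin{prop}
Let $k$ be a commutative ring with trivial action. There is an isomorphism
\[ \rho:H^n(G,U\otimes k)\longrightarrow\bigcap_{i\in S}
\ker\Big(H^{n+s}(\GG,k)\to H^{n+s}\big(\textstyle\prod_{j\ne i}\GG_j,k\big)\Big) \]
such that $\rho(\theta\cup c)=\pm\rec^*\theta\cup\rho(c)$ for
$\theta\in H^m(G,k)$. The sign depends only on $m$, $n$ and $s$.
\end{prop}

\begin{proof}
Up to a shift by $s$, the complex $\PP'$ is a quotient of the resolution
$\bigotimes\PP_i$ of $\Z$. With \eqref{ext} this gives maps
$\rho:H^n(G,U\otimes A)\to H^{n+s}(\GG,A)$ for all $G$-modules $A$. They come
from a natural map of complexes which are exact in $A$, so they commute up to
sign with connecting homomorphisms. The cup product with
$\theta\in\Ext^m_{k[G]}(k,k)$ is, up to sign, an iterated connecting
homomorphism. This gives the product formula.

For trivial coefficients, $\Hom_{\GG_i}(\PP_i,\Z)$ is the direct sum of $\Z$ in
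degree $0$ and of its part in degrees $\ge1$. Restriction to
$\prod_{j\ne i}\GG_j$ is the projection onto $\Z$ in the $i$-th tensor factor.
So $\rho$ is injective, with the stated image.
\end{proof}

\begin{rem}
Take $r=7\cdot19$ and $k=\F_3$. Let $\chi\in H^1(G,k)$ be a nonzero character
of conductor $7$. Since $19$ is not a cube modulo $7$, we have
$\rec^*\chi=\chi_1+\chi_2$ with $0\ne\chi_i\in H^1(\GG_i,k)$. The map $\rho$
identifies $H^0(G,U/3U)$ with $H^1(\GG_1,k)\otimes H^1(\GG_2,k)$, and each
$H^1(\GG_i,k)$ is a plane generating an exterior algebra. So the kernel of
$c\mapsto\chi\cup c$ on $H^0$ is the line spanned by $\chi_1\otimes\chi_2$. The
formula of \cite[Theorem 5.5(3)]{O1} would put two independent classes in this
kernel. We do not use that formula, and Theorems A and B of \cite{O1} do not
depend on it.
\end{rem}

\section{Proper subgroups}

In this section we are in the cyclotomic case with $8\nmid r$. Let
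$\Gamma=G/H$ and $h_i=|H\cap G_i|$. Let $I_i=\langle\sigma_i\rangle$ and
$Z_i=\langle\sigma_i,F_i\rangle$ be the inertia and decomposition groups in
$\Gamma$. The image of $N_i$ in $\Z[\Gamma]$ is $h_i$ times the sum of the
elements of $I_i$.

\subsection{Quotients with a cyclic Sylow subgroup}
Suppose $\Gamma=\Gamma_p\times\Gamma'$, where $\Gamma_p$ is cyclic of $p$-power
order $q$ and $p\nmid|\Gamma'|$. Let $b_T$ be the $p$-part of $[\Gamma:Z_T]$ and
put $b_i=b_{\{i\}}$. Then $b_\emptyset=q$, and $b_T=\min_{i\in T}b_i$ for
$T\ne\emptyset$. For a character $\chi:\Gamma\to\bar\F_p^\times$, put
\[ S_\chi=\{i\in S:\ \chi(Z_i)=1,\ p\mid g_i\}. \]

\begin{prop}\label{cyclic}
We have $\dim H^n(H,U/pU)=\sum_\chi d_n(\chi)$, with $d_n(\chi)$ as follows. If
$p\mid h_i$ for all $i\in S_\chi$, then
\[ d_n(\chi)=\sum_{T\subseteq S_\chi}b_T\,\nu_{n,|T|}. \]
Otherwise choose, among the $j\in S_\chi$ with $p\nmid h_j$, one with $b_j$
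largest. Then
\[ d_n(\chi)=\sum_{T\subseteq S_\chi\setminus\{j\}}
\big(\min(b_T,b_j)+\min(b_T,q-b_j)\big)\,\nu_{n,|T|}. \]
\end{prop}

\begin{proof}
The algebra $\bar\F_p[\Gamma]$ is a product, over all $\chi$, of copies of
$R=\bar\F_p[\Gamma_p]=\bar\F_p[x]/(x^q)$. Fix $\chi$. By Theorem A we have to
compute the cohomology of $\bigotimes_RX_i$.

If $i\notin S_\chi$, then $X_i$ is quasi-isomorphic to $R$. Indeed, if
$\chi(Z_i)\ne1$, one of $1-\sigma_i$ and $\pi_i$ is a unit of $R$. Both kill
$H^*(\GG_i,R)$, so $\Hom_{\GG_i}(\PP_i,R)$ is exact; and $X_i$ is obtained from
this complex by deleting its first term $R$. If $\chi(Z_i)=1$ and $p\nmid g_i$,
then $\sigma_i=1$ in $R$, and we apply Lemma~\ref{local}(1).

Let $i\in S_\chi$. The elements $1-\sigma_i$ and $\pi_i$ generate the ideal
$(x^{b_i})$. If $p\mid h_i$, Lemma~\ref{local} gives $X_i\cong Y(x^{b_i})$.
Suppose $p\nmid h_i$, and let $a$ be the $p$-part of $[\Gamma:I_i]$. Then
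$b_i\le a\le q/p$, and up to units $1-\sigma_i=x^a$ and $N_i=x^{q-a}$. Lift
$1-\sigma_i$, $N_i$ and $\pi_i$ to $\bar\F_p[[x]]$. The product of the two
matrices of $X_i$, in either order, is then the scalar $x^q$ times a unit, and
the entries of the first matrix have greatest common divisor $x^{b_i}$. Putting
the first matrix in Smith normal form therefore diagonalizes the second as
well. So $X_i$ is the direct sum of the two periodic complexes
\[ R\xrightarrow{x^{b_i}}R\xrightarrow{x^{q-b_i}}R\to\cdots,\qquad
R\xrightarrow{x^{q-b_i}}R\xrightarrow{x^{b_i}}R\to\cdots. \]

If $j$ exists, then $X_j$ is quasi-isomorphic to the module
$B=R/(x^{b_j})\oplus R/(x^{q-b_j})$. For any other $i\in S_\chi$ with
$p\nmid h_i$ we have $q-b_i\ge q-b_j\ge b_j$. So $x^{q-b_i}$ kills $B$, and
$B\otimes X_i\cong B\otimes Y(x^{b_i})$. If $j$ does not exist, put $B=R$. In
both cases $\bigotimes X_i$ is quasi-isomorphic to
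$B\otimes\bigotimes_iY(x^{b_i})$, where $i$ runs over $S_\chi$ with $j$ omitted.
For $T\ne\emptyset$ we have
$\Kos(x^{b_i}:i\in T)\cong\Kos(x^{b_T},0,\dots,0)$. Hence for every $T$ and
every $m\le q$, the cohomology of $R/(x^m)\otimes\Kos(x^{b_i}:i\in T)$ has
Poincar\'e polynomial $\min(m,b_T)(1+z)^{|T|}$. Now apply \eqref{Y}.
\end{proof}

\subsection{Dependence on the residue symbols}
Let $p$ be odd, let $r=\ell_1\ell_2\ell_3\ell_4$ with distinct primes
$\ell_i\equiv1\pmod{p^2}$, and let $H=G^p$. Then $\Gamma\cong\F_p^4$ has basis
$\sigma_1,\dots,\sigma_4$, and $p\mid h_i$. Let $n_{ij}$ be as in \S2.

\begin{prop}\label{four}
Suppose that $Z_iZ_j=\Gamma$ for all $i\ne j$. Then
\[ \dim H^3(H,U/pU)=\kappa(p)+
\dim\{c\in\F_p^4:\ c_in_{ji}=c_jn_{ij}\text{ for all }i,j\}, \]
where $\kappa(p)$ depends only on $p$.
\end{prop}

\begin{proof}
Take $R=\F_p[\Gamma]$ and $K_i=\Kos(1-\sigma_i,\pi_i)$. By
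Lemma~\ref{local}(2), $\bigotimes X_i$ is the direct sum of $V=\bigotimes V_i$
and of shifts of the complexes
\[ W_T=\bigotimes_{i\in T}K_i\otimes\bigotimes_{i\notin T}V_i,\qquad T\ne\emptyset. \]
The shifts and multiplicities do not depend on $r$, and only finitely many
summands contribute to each degree.

We first show that $\dim H^n(W_T)$ does not depend on $r$. Fix $i\in T$. The
hypothesis forces $Z_i$ to have rank $2$. So we may write
$R=\F_p[[v_1,\dots,v_4]]/(v_1^p,\dots,v_4^p)$ with $v_1=1-\sigma_i$ and
$v_2=\pi_i$. Lift the other three rows $(1-\sigma_j,\pi_j)$ to the power series
ring. This lifts the product of the other three factors of $W_T$ to a complex
$W'$. Since $(v_1,v_2)$ and $(v_1^p,\dots,v_4^p)$ are regular sequences, $W_T$
is quasi-isomorphic to
\[ \F_p[[v_3,v_4]]\otimes W'\otimes\Kos(v_1^p,\dots,v_4^p)[2]. \]
As $Z_iZ_j=\Gamma$, each lifted row generates the maximal ideal of
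$\F_p[[v_3,v_4]]$. It is thus equivalent to $(v_3,v_4)$ over that ring, and the
claim follows.

It remains to compute $H^3(V)$. Let $L$ be the exterior algebra over $R$ on
generators $e_i,f_i$, with boundary $e_i\mapsto1-\sigma_i$, $f_i\mapsto\pi_i$.
Then $V$ is the subcomplex spanned by the monomials divisible by no $e_if_i$,
with the grading reversed, so that $H^3(V)$ becomes $H_1(V)$. The quotient
$L/V$ begins in degree $2$. Since the $Z_j$ with $j\ne i$ generate $\Gamma$, we
have $H_2(L/V)=\bigoplus_i\F_p\,e_if_i$. Thus there is an exact sequence
\[ H_2(L)\longrightarrow\bigoplus_i\F_p\,e_if_i\longrightarrow H_1(V)
\longrightarrow H_1(L)\longrightarrow0. \]
By \eqref{aij}, $f_i'=f_i-\sum_ja_{ij}e_j$ is a cycle. Using the generators
$e_i,f_i'$ and the K\"unneth formula, we see that $H_*(L)$ is the exterior
algebra over $\F_p$ on the eight cycles $f_i'$ and $(1-\sigma_i)^{p-1}e_i$. So
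$\dim H_1(L)=8$, and the image of $H_2(L)$ is spanned by the images of the
products $f_i'f_j'$. These images are $n_{ji}e_if_i-n_{ij}e_jf_j$. The
annihilator of their span is the space of vectors $c$ in the statement.
\end{proof}

\subsection{Proof of Theorem B}
1). Take $R=(\Z/M\Z)[\Gamma]$; then $N_i=0$ in $R$. For $\gamma,\gamma'\in\Gamma$,
the identity $1-\gamma\gamma'=(1-\gamma)+\gamma(1-\gamma')$ shows that the rows
$(1-\gamma,1-\gamma')$ and $(1-\gamma\gamma',1-\gamma')$ are equivalent. Since
$Z_i$ is cyclic, Euclid's algorithm makes $(1-\sigma_i,\pi_i)$ equivalent to
$(1-\gamma_i,0)$, where $\gamma_i$ generates $Z_i$. So $X_i\cong Y(1-\gamma_i)$.

The complex $\Kos(1-\gamma_i:i\in T)$ computes $H^*(\Z^T,R)$, where $\Z^T$ acts
through the $\gamma_i$. This cohomology is induced from
$H^*(\Z^T,(\Z/M\Z)[Z_T])$, on which $Z_T$ acts trivially. By Shapiro's lemma,
the latter is the cohomology with coefficients in $\Z/M\Z$ of the lattice
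$\ker(\Z^T\to Z_T)$. It is free, with Poincar\'e polynomial $(1+z)^{|T|}$. Now
apply \eqref{Y}.

2). This is Proposition~\ref{cyclic}. The number of $\chi$ with a given set
$S_\chi$ is determined by the stated data, by inclusion and exclusion.

3). Consider the matrices
\[ (n_{ij})\equiv\begin{pmatrix}0&t&2&3\\1&0&1&1\\2&1&0&1\\3&1&1&0\end{pmatrix}
\pmod p,\qquad t=1\text{ or }4. \]
Each arises from primes $\ell_i\equiv1+p^2\pmod{p^3}$, as we show by induction.
Suppose that $\ell_j$ and $\sigma_j$ are chosen for $j<i$, and let $\zeta$ be a
primitive $p$-th root of unity. Since $p$ is odd, the $\ell_j$ are independent
modulo $p$-th powers in any abelian number field. So by Kummer theory and
Chebotarev's theorem there is a prime $\ell_i\equiv1+p^2\pmod{p^3}$ which has
prescribed nonzero residues modulo the $\ell_j$ and satisfies
$\ell_j^{(\ell_i-1)/p}\equiv\zeta^{-n_{ji}}$ for all $j<i$, modulo a prime above
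$\ell_i$. The residues give the required $n_{ij}$. Choosing the primitive root
$\sigma_i$ with $\sigma_i^{(\ell_i-1)/p}\equiv\zeta$ gives the required $n_{ji}$.

For $T,T'\subseteq S$, the group $Z_T\prod_{i\in T'}I_i$ has dimension
\[ |T\cup T'|+\operatorname{rank}(n_{ij})_{i\in T,\ j\notin T\cup T'}. \]
All entries off the diagonal are nonzero modulo $p$. The six $2\times2$ minors
with disjoint row and column sets are $-1$, $t-3$, $t-2$, $-1$, $-2$, $-1$, also
nonzero. So these dimensions agree for $t=1$ and $t=4$, and $Z_iZ_j=\Gamma$ for
$i\ne j$. The equations of Proposition~\ref{four} say that
$c_1=c_2=c_3=c_4$ and $c_1=tc_2$. Their solution space has dimension $1$ for
$t=1$ and dimension $0$ for $t=4$. \qed

\section{Explicit basis of $H^*(G,U_r/MU_r)$}

In this section $r$ is odd and squarefree, $M$ divides every $\ell_i-1$, and
$\OO=\Z/M\Z$. Thus $U=U_r/MU_r$, and $g_i=\bar\pi_i=0$ in $\OO$.

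\subsection{The complex $\K$}
Consider the graded commutative $\OO$-algebra with exterior generators
$y_i,\xi_i$ of degrees $-1,1$ and polynomial generators $u_i$ of degree $2$.
Let $\eta_i=\partial/\partial y_i$ and $\partial_i=\partial/\partial\xi_i$ be
the odd left derivations. For $T\subseteq S$ and $e\in\Z_{\ge0}^S$, put
\[ y_T=\prod_{i\in T}y_i,\qquad
[e]=\prod_{i\in S}\xi_i^{\,e_i\bmod2}\,u_i^{\lfloor e_i/2\rfloor}, \]
with the factors in increasing order. Let $x_Y=\prod_{i\in Y}x_i$ now be formal
symbols of degree $0$, and let
\[ \K=\bigoplus_{Y\cap T=\emptyset}\ \bigoplus_e\ \OO[G_Y]\,x_Y\,y_T\,[e], \]
where $G$ acts on $\OO[G_Y]$ through its quotient $G_Y$. Define $\Lambda$-linear
operators by $\psi_i(x_Y\omega)=N_ix_{Y\cup\{i\}}\,\eta_i\omega$ and
\[ \dd_0=\sum_i\big((1-\sigma_i)\xi_i+N_iu_i\partial_i-\psi_i\big),\qquad
\dd=\dd_0+\sum_i\pi_i\eta_i. \]
Under $x_Yy_T[e]\leftrightarrow[1/r_Y,T,e]$, the complex $(\K,\dd)$ is the total
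complex of the double complex $\K_M$ of \cite[\S5.1]{O1}, with the same signs.

Setting all $y_i=0$ and reading $x_Y$ in $U$ gives a map
\[ \mathfrak u:\K\longrightarrow\bigoplus_eU[e]=\Hom_G\Big(\bigotimes_iP_{i\bullet},U\Big). \]
Let $\fQ$ be the span of the monomials $y_T[e]$ with $T\subseteq\supp e$, that
is, those in which each $y_i$ is accompanied by $\xi_i$ or $u_i$. Let
$f:\K\to\fQ$ be the projection which kills all other monomials, including those
with $Y\ne\emptyset$. By \cite[Propositions 5.1 and 5.4]{O1}, $\mathfrak u$ and
$f$ are quasi-isomorphisms when $\fQ$ has the zero differential. By definition,
$c_{T,e}$ is the class of $\mathfrak u(C)$ for any cocycle $C$ with
$f(C)=y_T[e]$. The lifting problem is to find such a $C$.

\subsection{Removing the Frobenius elements}
The complex $(\K,\dd_0)$ is a tensor product over $\OO$ of complexes, one for
each $i$. In the $i$-th factor, the monomials in $\xi_i$ and $u_i$ are cocycles,
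because $g_i=0$. Since $(1-\sigma_i)D_i=N_i$, so are
\[ \iota(y_i\xi_iu_i^n):=(y_i\xi_i+D_ix_i)u_i^n,\qquad
\iota(y_iu_i^{n+1}):=(y_iu_i+x_i\xi_i)u_i^n. \]
Let $\iota$ fix the monomials in $\xi_i$ and $u_i$. The tensor product of these
maps is a map $\iota:\fQ\to\K$ of degree $0$ with $\dd_0\iota=0$.

The even operators $\Delta_{ij}=\partial_j\eta_i$ commute with each other and
have square zero. Up to sign, the $\Delta_{ii}$ are the diagonal shift operators
of \cite{AO}. With $a_{ij}$ as in \eqref{aij}, put
\[ \Theta=\prod_{i,j\in S}(1-a_{ij}\Delta_{ij}). \]

\begin{la}\label{theta} We have $\dd\,\Theta=\Theta\,\dd_0$. \end{la}

\begin{proof}
Put $\theta_i=\sum_ja_{ij}\partial_j$. As $\eta_i^2=0$, we have
$\Theta=\prod_i(1-\theta_i\eta_i)$. From the definition of $\dd_0$,
\[ \dd_0\eta_i+\eta_i\dd_0=0,\qquad
\dd_0\theta_i+\theta_i\dd_0=\sum_ja_{ij}(1-\sigma_j)=\pi_i. \]
So the commutator of $\dd_0$ with $1-\theta_i\eta_i$ is
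$-\pi_i\eta_i=-\pi_i\eta_i(1-\theta_i\eta_i)$. Since $\eta_i$ commutes with every
factor of $\Theta$, the Leibniz rule gives
$\dd_0\Theta-\Theta\dd_0=-\sum_i\pi_i\eta_i\Theta$.
\end{proof}

\subsection{Proof of Theorem C}
For $B\subseteq S$, put $\Delta_B=\prod_{i\in B}\Delta_{ii}$,
$a_B=(a_{ij})_{i,j\in B}$ and $n_B=(n_{ij})_{i,j\in B}$. The determinant and the
permanent of the empty matrix are $1$. Given $T\subseteq\supp e$, let
$W=\{i\in T:e_i=1\}$, and define
\begin{equation}\label{lift}
C_{T,e}=\Theta\,\iota\,\Xi\big(y_T[e]\big),\qquad
\Xi=\prod_{i\in S,\ j\notin W}(1+n_{ij}\Delta_{ij})\sum_{B\subseteq W}\per(n_B)\Delta_B.
\end{equation}
Put $m=y_T[e]$. Then $\Xi m$ lies in $\fQ$. Indeed, for $i\in T\setminus W$ the
monomial $m$ contains $u_i$, which is never removed; and for $i\in W$, the
variable $\xi_i$ is removed only together with $y_i$. So $C_{T,e}$ is defined,
and it is a cocycle by Lemma~\ref{theta}.

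We show that $f(C_{T,e})=m$. The map $\iota$ adds only terms with
$Y\ne\emptyset$. The operator $\Theta$ preserves $Y$, and on the part
$Y=\emptyset$ the element $a_{ij}$ acts as $n_{ij}$. Therefore
\[ f(C_{T,e})=f\Big(\prod_{i\in S,\ j\in W}(1-n_{ij}\Delta_{ij})
\sum_{B\subseteq W}\per(n_B)\Delta_B\,m\Big). \]
Expand the product. A nonzero term removes from $\Delta_Bm$ the $\xi_j$ with $j$
in some set $B'\subseteq W\setminus B$, together with $|B'|$ of the $y_i$. It
survives $f$ only if $y_j$ is removed for every $j\in B'$. The surviving terms
are thus indexed by permutations $\tau$ of $B'$. Since
$\prod_{i\in B'}\Delta_{i\tau(i)}=\operatorname{sgn}(\tau)\Delta_{B'}$, we obtain
\[ f(C_{T,e})=\sum_{X\subseteq W}\epsilon_X\,\Delta_Xm,\qquad
\epsilon_X=\sum_{B\sqcup B'=X}(-1)^{|B'|}\per(n_B)\det(n_{B'}). \]
Here $\epsilon_X=0$ for $X\ne\emptyset$. This is a classical identity, the
multilinear case of MacMahon's master theorem: each cycle of a permutation
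$\tau$ of $X$ lies either in $B$, with weight $1$, or in $B'$, with weight $-1$,
so $\prod_in_{i\tau(i)}$ has total coefficient $0$. Hence $f(C_{T,e})=m$, and
$\mathfrak u(C_{T,e})$ represents $c_{T,e}$.

In degree $0$ we have $W=T=\supp e$. Put
$m'=\prod_{i\in T}y_i\xi_i=(-1)^{|T|(|T|-1)/2}m$. Since
$\Delta_{ii}(y_i\xi_i)=1$,
\[ \iota\,\Xi m'=\sum_{B\sqcup B'\sqcup Y=T}\per(n_B)\,D_Yx_Y\prod_{i\in B'}y_i\xi_i. \]
The map $\mathfrak u\Theta$ sends $D_Yx_Y\prod_{i\in B'}y_i\xi_i$ to
$(-1)^{|B'|}\det(a_{B'})D_Yx_Y\in U$. As observed in \cite[\S6.3]{O1}, the
element $D_Yx_Y\in U$ is fixed by $G$. This follows by induction from
$(1-\sigma_i)D_Yx_Y=\pi_iD_{Y\setminus\{i\}}x_{Y\setminus\{i\}}$ for $i\in Y$. So
we may replace $a_{B'}$ by $n_{B'}$, and
\[ \mathfrak u\,\Theta\,\iota\,\Xi m'=\sum_{Y\subseteq T}\epsilon_{T\setminus Y}D_Yx_Y=D_Tx_T. \]
Finally $[\sum_{i\in T}1/\ell_i]$ is a conjugate of $x_T=[1/r_T]$, so
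$D_Tx_T=D_T[\sum_{i\in T}1/\ell_i]$ in $U$. \qed

\begin{rem}
1. For $S=T=\{1,2\}$ and $e=(2,1)$, formula \eqref{lift} gives the $1$-cocycle
$D_2x_{\{1,2\}}\,\xi_1+a_{21}x_{\{1\}}\,\xi_2$. So in positive degrees the
Frobenius elements do enter the cocycles.

2. The proof uses only that the $G_i$ are cyclic and that $g_i=\bar\pi_i=0$ in
$\OO$: one writes $\pi_i=\sum_ja_{ij}(1-\sigma_j)$ and puts
$n_{ij}=\bar a_{ij}$. It therefore applies also to the canonical bases of the
universal norm distributions in \cite{O2,O3}, up to the sign conventions used
there.
\end{rem}

\end{document}
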